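\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tO}{\tilde O}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sn}[1]{\|#1\|_{S_4}}

\title{Joint Quantile and Expected Shortfall Regression in Growing Dimension: Sharp Thresholds for Root-$n$ Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\\[.5\baselineskip]
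We determine how many covariates the joint regression model for the quantile and the Expected Shortfall (ES) can carry before root-$n$ inference on an ES coefficient becomes impossible. With $k$ covariates and $n$ observations, asymptotic normality has been known for $k^2=o(n)$. For sub-Gaussian covariates and a conditional density of H\"older smoothness $s\ge0$ near the quantile, we show that the minimax rate for an ES coefficient is $n^{-1/2}+(k/n)^{1+\bar s/2}$ up to logarithmic factors, where $\bar s=\max(s,1/2)$. The critical dimension is therefore $n^{(1+\bar s)/(2+\bar s)}$. It equals $n^{3/5}$ for densities that are merely bounded above and below, and $n^{2/3}$ for Lipschitz densities. Below it, we construct estimators with the same normal limit as in fixed dimension. Above it, no estimator is uniformly root-$n$ consistent. For the quantile coefficients, we find the critical dimension $n^{s/(1+s)}$ when $s=0$ or $s\ge1/2$.\\[.5\baselineskip]
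\textit{Keywords:} Bias Correction, Expected Shortfall, Increasing Dimension, Minimax Rates, Quantile Regression

\section{Introduction}

The Expected Shortfall (ES) at level $\alpha$ averages a response over the event that it falls below its $\alpha$-quantile. It is the tail risk measure of the current Basel rules, and it is also used to study low incomes and poor health outcomes. No loss function identifies the ES alone, but there are losses that identify it together with the quantile \citep{FZ}. On this basis, \citet{DB} proposed a linear regression for the pair. Their main theorem states that M- and Z-estimators of the coefficients are asymptotically normal at rate $\sqrt n$ when the number $k$ of covariates is fixed. It asks only that the conditional density be positive, bounded and continuous near the quantile.

\citet{PZC} treat dynamic models, and \citet{Bar} separates the estimation into a quantile regression and a least squares step. \citet{LZH} propose a different optimization approach. The work closest to ours is \citet{HTZ}, who let $k$ grow. For sub-Gaussian covariates, they prove asymptotic normality of the two-step ES estimator when $k^2=o(n)$. The sparse extensions of \citet{ZHTZ} and \citet{Rao} likewise need the sparsity to be of smaller order than $\sqrt n$. The obstacle is a bias of order $k/n$, which is familiar from residual empirical processes \citep{Por,Mam}. For smooth estimating equations, the jackknife moves this barrier to $k^{3/2}=o(n)$ \citep{Lin}, but the equations of the joint model are discontinuous. To our knowledge, it has been open whether the barrier can be passed in this model, and by how much.

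In this paper, we answer both questions for the ES coefficients. Let $k=n^\gamma$, and let $s$ be the H\"older smoothness of the conditional density near the quantile. Root-$n$ inference is possible for $\gamma$ below the following exponents and impossible above them.
\begin{center}
\begin{tabular}{lcc}
\toprule
Conditional density & ES coefficient & Quantile coefficient\\ \midrule
bounded above and below ($s=0$) & $3/5$ & $0$\\
$0<s<1/2$ & $3/5$ & between $\frac{s}{1+s}$ and $\min\{\frac13,\frac{2s}{1+s}\}$\\
$s\ge1/2$ & $\frac{1+s}{2+s}$ & $\frac{s}{1+s}$\\
\bottomrule
\end{tabular}
\end{center}
The ES exponent exceeds $1/2$ for every $s$. We also obtain the minimax rate for the ES above the threshold. Our bounds do not match for the quantile coefficients when $0<s<1/2$, and our estimator for the exponent $3/5$ with $s<1/2$ is not computationally efficient.

Our first estimator combines convolution smoothing \citep{FGH} with unbiased estimation of Taylor polynomials on split samples. The latter device comes from the theory of smooth functionals \citep{Rob,KL,CK}. That theory gives the error $k/n$ for functionals with a Lipschitz gradient, and this is optimal over all such functionals \citep{KZ,KL}. To go further with a bounded density, our second estimator exploits that the population loss is an average of ridge functions over a sub-Gaussian law. It combines a minimum distance fit in the spirit of \citet{Yat} with the imaginary noise of \citet{Ste}. The main new ingredient is Lemma \ref{lem:core}, which shows that gradient descent driven by such noise is stable. Our main lower bound uses oscillating perturbations, as in deconvolution \citep{Fan}, together with Lindeberg's replacement method.

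Section \ref{sec:meth} sets out the model and states the results. Section \ref{sec:est} defines the estimators, and Section \ref{sec:conc} concludes. Appendices \ref{app:proofs} and \ref{app:tech} contain the proofs.

\section{Methodology}\label{sec:meth}

\subsection{The Joint Regression Framework}

We observe $n$ independent copies of $(Y,X)\in\R\times\R^k$. We fix $\alpha\in(0,1)$, $s\ge0$, $\kappa\ge1$ and $\gamma_0<1$, and we let $k\le n^{\gamma_0}$. Throughout,
\[
h=\sqrt{k/n},\qquad \bar s=\max(s,1/2).
\]
A prime on a vector denotes transposition, without complex conjugation. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

\begin{assumption}[The joint regression model]\label{ass:model}
For some $\theta_0^q,\theta_0^e\in\R^k$, the conditional $\alpha$-quantile and $\alpha$-ES of $Y$ given $X$ are $X'\theta_0^q$ and $X'\theta_0^e$. We put $u=Y-X'\theta_0^q$.
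\end{assumption}

\begin{assumption}[Regularity conditions]\label{ass:reg}\leavevmode
\begin{enumerate}[label=($\mathcal A$-\arabic*),leftmargin=45pt]
\item\label{A1} $\Sigma=\E[XX']\succeq\kappa^{-1}I$, and $\|X'v\|_{L^q}\le\kappa\sqrt q\,\|v\|$ for all $v\in\R^k$ and $q\ge2$.
\item\label{A2} On $[-1/\kappa,1/\kappa]$, the conditional distribution function $F(\cdot|X)$ of $u$ has a density with $\kappa^{-1}\le f(\cdot|X)\le\kappa$. If $s>0$, then $f(\cdot|X)$ has $\lceil s\rceil-1$ derivatives there, bounded by $\kappa$, and the last is H\"older of order $s-\lceil s\rceil+1$ with constant $\kappa$.
\item\label{A3} $\E[u^2\ind_{\{u\le0\}}|X]\le\kappa$.
\end{enumerate}
\end{assumption}

We denote by $\mathcal P_s$ the class of laws satisfying both assumptions. No sparsity, no compact parameter space and no smoothness in $X$ are imposed. The sub-Gaussian condition \ref{A1} is stronger than the moment conditions needed for fixed $k$, and is of the kind used by \citet{HTZ}.

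Let $Z(\theta)=X'\theta-\alpha^{-1}(X'\theta-Y)_+$ and $Z_0=Z(\theta_0^q)$, so that $\E[Z_0|X]=X'\theta_0^e$. With $J=\E[f(0|X)XX']$, the influence functions of the fixed-dimensional theory with constant weights are
\[
\phi^q=J^{-1}X(\alpha-\ind_{\{u\le0\}}),\qquad \phi^e=\Sigma^{-1}X(Z_0-X'\theta_0^e).
\]

\subsection{Asymptotic Properties}

We write $\PP_n$ for the sample mean. The symbols $\tO$ and $\tO_P$ hide a fixed power of $\log n$. The upper bounds hold along every sequence of laws in $\mathcal P_s$ and unit vectors $a\in\R^k$, and are thus uniform.

\begin{theorem}\label{thm:smooth}
Let $s>0$. The polynomial-time estimators of Section \ref{sec:smooth} satisfy
\begin{align*}
a'(\hat\theta^q-\theta_0^q)&=\PP_n[a'\phi^q]+o_P(n^{-1/2})+\tO_P(h^{1+s}),\\
a'(\hat\theta^e-\theta_0^e)&=\PP_n[a'\phi^e]+o_P(n^{-1/2})+\tO_P(h^{2+s}).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:rough}
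Let $s=0$. The randomized estimator $\hat T$ of Section \ref{sec:rough} satisfies
\[
\hat T-a'\theta_0^e=\PP_n[a'\phi^e]+o_P(n^{-1/2})+\tO_P(h^{5/2}).
\]
\end{theorem}

For the lower bounds, we let $\kappa$ be sufficiently large in terms of $\alpha$ and $s$. We call $\rho_n$ \textit{unattainable} for a parameter $T$ if every sequence of possibly randomized estimators $T_n$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{P\in\mathcal P_s}P(|T_n-T|\ge\rho_n)\ge1/2 .
\]

\begin{theorem}\label{thm:lower}
Let $s\ge0$ and $k\ge n^{1/3}$. Then $h^{2+\bar s}(\log n)^{-4-\bar s}$ is unattainable for $a'\theta_0^e$, and $h^{1+\bar s}(\log n)^{-4-\bar s}$ is unattainable for $a'\theta_0^q$.
\end{theorem}

\begin{theorem}\label{thm:lower2}
Let $s\ge0$ and $k\to\infty$ with $k\le n^{1/2}$. Then $(k^{1/4}n^{-1/2})^{1+s}(\log n)^{-3-s}$ is unattainable for $a'\theta_0^q$.
\end{theorem}

\begin{corollary}\label{cor}
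Let $s\ge0$ and $k=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$. For the normal limits, assume also that $\E[|u|^{2+\epsilon}\ind_{\{u\le0\}}|X]\le\kappa$ for some fixed $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item Up to logarithmic factors, the minimax rate in probability for $a'\theta_0^e$ is $n^{-1/2}+h^{2+\bar s}$.
\item If $\gamma<(1+\bar s)/(2+\bar s)$, there is an estimator $T_n$ with
\[
\sqrt n\,(T_n-a'\theta_0^e)\big/\sqrt{\operatorname{Var}(a'\phi^e)}\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
If $\gamma>(1+\bar s)/(2+\bar s)$, no estimator of $a'\theta_0^e$ is uniformly root-$n$ consistent.
\item If $\gamma<s/(1+s)$, then $\sqrt n\,(a'(\hat\theta^q-\theta_0^q),a'(\hat\theta^e-\theta_0^e))'$, standardized by the covariance matrix of $(a'\phi^q,a'\phi^e)'$, converges to $\mathcal N(0,I_2)$. If $\gamma>\min\{\bar s/(1+\bar s),2s/(1+s)\}$, no estimator of $a'\theta_0^q$ is uniformly root-$n$ consistent.
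\end{enumerate}
\end{corollary}

\begin{remark}[The least favorable laws]
The proof of Theorem \ref{thm:lower} uses an intercept, Gaussian covariates and errors that are independent of the covariates. The threshold is therefore not caused by heteroskedasticity or an unknown design. The exponent stops changing at $s=1/2$ because a rougher perturbation of the error density would have unbounded Fisher information. Theorem \ref{thm:rough} shows that no other construction does better.
\end{remark}

\begin{remark}[Specification functions]
The covariance matrix of \citet{DB} corresponds to the weights $w_1=\alpha G_1^{(1)}(X'\theta_0^q)+G_2(X'\theta_0^e)$ and $w_2=G_2^{(1)}(X'\theta_0^e)$ in the two estimating equations. Suppose that these are Lipschitz functions of $(X'\theta_0^q,X'\theta_0^e)$, bounded away from zero and infinity. We estimate the weights from two-step estimates computed on $O(n/\log n)$ extra observations. We then multiply $(Y,X)$ by $\hat w_1$ to estimate $\theta_0^q$, and by $\hat w_2^{1/2}$ to estimate $\theta_0^e$. Given the extra observations, the rescaled data satisfy our assumptions with a larger $\kappa$. As $\hat w_j-w_j\to0$ in $L^4$, the influence functions converge in $L^2$ to those of \citet{DB}. Hence Corollary \ref{cor} also holds with their covariance matrix.
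\end{remark}

\section{Estimation of the Model}\label{sec:est}

Both procedures set aside disjoint blocks of $m$ observations, $o(n)$ in total. The other $N$ observations form the main sample. We write $\PP_I$ and $\PP_N$ for the means over a block $I$ and over the main sample. Let $\tilde\theta$ be the quantile regression estimator on the first block, and put
\[
\tilde u=Y-X'\tilde\theta,\qquad \delta_*=\theta_0^q-\tilde\theta,\qquad\text{so that}\quad \tilde u=u+X'\delta_*.
\]
The tuning parameters are chosen separately in the two subsections.

\subsection{Smooth Densities}\label{sec:smooth}

Let $\nu=\min(s,1)/2$, $L=\lceil s/\nu\rceil+1$ and $M=\lceil\log n\rceil$. Set
\[
\ell=(\log n)^{L+2},\qquad m=\lfloor n/\ell\rfloor,\qquad b=\ell^3h .
\]
Let $K$ be supported in $[-1,1]$, with integral one, vanishing moments of orders $1,\dots,\lceil s\rceil+1$, and $\|K^{(j)}\|_\infty\le C^{j+1}(j!)^2$ for all $j$. A suitable polynomial times $\exp(-1/(1-t^2))$ has these properties. We smooth the positive part by $H(t)=\int(t-bv)_+K(v)\,dv$ and define
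\begin{align*}
\psi(\delta_1,\dots,\delta_M)&=\sum_{j=0}^M\frac{H^{(j+1)}(-\tilde u)}{j!}\prod_{l=1}^jX'\delta_l-\alpha,\\
\mathcal Z(\delta_1,\dots,\delta_M)&=X'(\tilde\theta+\delta_1)-\frac1\alpha\sum_{j=0}^M\frac{H^{(j)}(-\tilde u)}{j!}\prod_{l=1}^jX'\delta_l .
\end{align*}
On the diagonal, these are Taylor polynomials of the smoothed quantile score and of the smoothed $Z(\tilde\theta+\delta)$. They are affine in each argument, so that inserting independent unbiased estimators creates no bias.

On the second block, we compute $\hat J=\PP_I[XX'\ind_{\{|\tilde u|\le\sqrt h\}}]/(2\sqrt h)$. Starting from $\hat\delta_0=0$, we define
\begin{equation}\label{eq:rec}
\hat\delta_{t+1}=\hat\delta_{t,1}-\hat J^{-1}\PP_I\big[X\psi(\hat\delta_{t,1},\dots,\hat\delta_{t,M})\big].
\end{equation}
Here $\hat\delta_{t,1},\dots,\hat\delta_{t,M}$ are copies of $\hat\delta_t$ computed on disjoint sets of blocks, and $I$ is a new block. In the last step $t=L$, the main sample takes the place of $I$. We set $\hat\theta^q=\tilde\theta+\hat\delta_{L+1}$. The estimator $\hat\theta^e$ is the least squares coefficient of $\mathcal Z(\hat\delta_{L,1},\dots,\hat\delta_{L,M})$ on $X$ in the main sample. The procedure uses $O(M^L)$ blocks, which is $o(n)$ observations.

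\subsection{Bounded Densities}\label{sec:rough}

Let
\[
m=\lfloor n/\log n\rfloor,\qquad r=h\log n,\qquad b=hk^{-1/10},\qquad L=\lceil\log^2n\rceil .
\]
On the first block, we also compute $\tilde\Sigma=\PP_I[XX']$ and $w(x)=a'\tilde\Sigma^{-1}x$. Let $\check\theta^e$ be the least squares coefficient of $Z(\tilde\theta)$ on $X$ in the main sample. Our estimator is
\[
\hat T=a'\check\theta^e+\hat V/\alpha .
\]
We take $\hat V=0$ if $k\le n^{2/5}$. Otherwise, we construct $\hat V$ in three steps, using
\[
\eta=\alpha-\ind_{\{\tilde u\le0\}},\qquad B(\delta)=(X'\delta-\tilde u)_+-(-\tilde u)_+-X'\delta\,\ind_{\{\tilde u\le0\}} .
\]

\textit{First, we fit a surrogate model.} A surrogate is a pair $(Q,g)$ of a law $Q$ on $\R^k$ satisfying \ref{A1} and a measurable function $g:\R\times\R^k\to[\kappa^{-1},\kappa]$. Put $\Phi_x(t)=\int_0^t(t-v)g(v,x)\,dv$ and $\mathbb B=\{\|\delta\|\le r\log n\}$. By the Arzel\`a--Ascoli theorem, the maps $\delta\mapsto\E_Q[(1,X')\Phi_X(X'\delta)]$ have a finite $n^{-2}$-net in the supremum norm on $\mathbb B$. Among the surrogates of such a net, we choose one that minimizes, on the second block,
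\begin{equation}\label{eq:fit}
\sup_{\delta\in\mathbb B}\Big(\big|\E_Q[\Phi_X(X'\delta)]-\PP_I[B(\delta)]\big|+\big|\E_Q[w(X)\Phi_X(X'\delta)]-\PP_I[w(X)B(\delta)]\big|\Big).
\end{equation}

\textit{Second, we smooth it.} Let $K_0$ be the probability density proportional to $(\sin(t/4)/t)^4$. It is even, has finite variance, and its Fourier transform vanishes outside $[-1,1]$. We put $\Psi_x(t)=\int\Phi_x(t-bv)K_0(v)\,dv$. By Bernstein's inequality for band-limited functions, we have on the real line
\begin{equation}\label{eq:Psi}
\kappa^{-1}\le\Psi_x^{(2)}\le\kappa,\quad |\Psi_x^{(j)}|\le\kappa b^{2-j}\ \ (j\ge2),\quad |\Psi_x-\Phi_x|\le Cb^2,\quad|\Psi_x^{(1)}(0)|\le Cb .
\end{equation}
By \eqref{eq:Psi} and \ref{A1}, the functions $\tilde R(\delta)=\E_Q[\Psi_X(X'\delta)]$ and $\tilde S(\delta)=\E_Q[w(X)\Psi_X(X'\delta)]$ extend to entire functions on $\mathbb C^k$. With $\tau=1/(2\kappa^3)$, we define for $z\in\mathbb C^k$
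\[
\delta_0(z)=0,\qquad \delta_{t+1}(z)=\delta_t(z)-\tau\big(\nabla\tilde R(\delta_t(z))-z\big).
\]

\textit{Third, we evaluate at a complex point.} From four new blocks and an independent $G\sim\mathcal N(0,I)$, we form
\[
\hat\mu=\tfrac16\big(3\PP_{I_1}+4\PP_{I_2}+5\PP_{I_3}-6\PP_{I_4}\big)[X\eta]+G/\sqrt m .
\]
The weights sum to one and their cubes sum to zero. We take three independent copies $\hat\mu_1,\hat\mu_2,\hat\mu_3$, and we compute $\hat\mu_w=\PP_I[w(X)X\eta]$ on one more block. Finally,
\[
\hat z=\hat\mu_1+\mathrm i(\hat\mu_2-\hat\mu_3)/\sqrt2,\qquad \hat V=\operatorname{Re}\big\{\hat\mu_w'\delta_L(\hat z)-\tilde S(\delta_L(\hat z))\big\}.
\]

\section{Conclusion}\label{sec:conc}

The normal limit of ES regression extends beyond $k=\sqrt n$, up to the dimension $n^{(1+\bar s)/(2+\bar s)}$, and this exponent cannot be improved for any $s\ge0$. Three questions remain open. The first is the exact exponent for the quantile coefficients when $0<s<1/2$. The second is whether the ES exponent $3/5$ can be reached in polynomial time when $s<1/2$. The third is the exact logarithmic factor. Our results are asymptotic, and the tuning parameters are chosen for the proofs rather than for finite samples.

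\begin{appendices}

\section{Proofs}\label{app:proofs}

Constants $c,C>0$ depend only on $\alpha,s,\kappa,\gamma_0$, and $n$ is large. A quantity is \textit{negligible} if it is $O(n^{-p})$ for every $p$. As $k\le n^{\gamma_0}$, positive powers of $h$ dominate powers of $\log n$.

Condition \ref{A1} gives $P(|X'v|>t\|v\|)\le2e^{-ct^2}$ and $\|\E[X\xi]\|\le C\|\xi\|_{L^2}$. For an independent copy $\tilde X$ of $X$, a matrix $A$ and $q\ge2$, it also gives
\begin{equation}\label{eq:mom}
\Big\|\prod_{l=1}^jX'v_l\Big\|_{L^2}\le(Cj)^{j/2}\prod_{l=1}^j\|v_l\|,\qquad \|X'A\tilde X\|_{L^q}\le Cq\|A\|_F .
\end{equation}
The first bound is H\"older's inequality. For the second, condition on $\tilde X$ and apply Minkowski's inequality to $\|A\tilde X\|^2$. Moreover, for $m\ge k$ independent copies of a vector satisfying the moment bound in \ref{A1}, the sample second moment matrix is within $O_P(\sqrt{k/m})$ of its mean in operator norm \citep[Remark 5.40]{Ver}.

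Let
\[
\mathcal E(t|X)=\E[(t-u)_+-(-u)_+|X]-\alpha t=\int_0^t(F(v|X)-\alpha)\,dv .
\]
For all $t\in\R$ and $v>0$, condition \ref{A2} gives
\begin{equation}\label{eq:F}
|F(t|X)-\alpha|\le C|t|,\qquad0\le\mathcal E(t|X)\le Ct^2,\qquad P(|u-t|\le v|X)\le C(|t|+v).
\end{equation}

Finally, let $\hat\Sigma=\PP_N[XX']$ and $\hat w(x)=a'\hat\Sigma^{-1}x$, so that $\PP_N[\hat w^2]\le C$ with probability tending to one. If $\bar\theta$ is the least squares coefficient of a response $Z_0+D$ on $X$ in the main sample, then
\begin{equation}\label{eq:LS}
a'(\bar\theta-\theta_0^e)=\PP_n[a'\phi^e]+\PP_N[\hat wD]+o_P(n^{-1/2}).
\end{equation}
Indeed, given the covariates, $\PP_N[\hat w(Z_0-X'\theta_0^e)-a'\phi^e]$ is centered. By \ref{A3}, its variance is at most $C\|\hat\Sigma\|\|\hat\Sigma^{-1}-\Sigma^{-1}\|^2/N$. Also, $N/n\to1$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $r=\ell h$. Since $b=\ell^2r$ and $\ell\ge\log^5n$, we have $CM^2r/b\le1/\ell$ for any constant $C$.

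\textit{Step 1: preliminaries.} For $j\ge1$,
\begin{equation}\label{eq:Hj}
|H^{(j+1)}(t)|/j!\le(Cj/b)^j\ind_{\{|t|\le b\}} .
\end{equation}
For all real $t$,
\begin{align}
\big|\E[H^{(1)}(t-u)|X]-\alpha-f(0|X)t\big|&\le C(|t|^{1+2\nu}+b^{1+s}),\label{eq:H1}\\
\big|\E[H(t-u)-(-u)_+|X]-\alpha t\big|&\le C(t^2+b^{2+s}),\label{eq:H0}\\
\big|\E[H^{(2)}(t-u)|X]-f(0|X)\big|&\le C\big((b+|t|)^{2\nu}+t^2/b\big).\label{eq:H2}
\end{align}
For $|t|\le1/(2\kappa)$, these follow from Taylor's formula and the vanishing moments of $K$. For larger $|t|$ they are immediate.

By Lemma \ref{lem:pilot}, $\|\delta_*\|\le r$ with probability tending to one. The bound \eqref{eq:H2} also holds for the uniform kernel with bandwidth $\sqrt h$, so the bias of $\hat J$ is $O(h^\nu)$. Its deviation from its mean is $O_P(\sqrt{k/m}/\sqrt h)$. Thus $\|\hat J-J\|\le\ell h^\nu$ with probability tending to one. We condition on the first two blocks and assume both bounds.

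\textit{Step 2: the means.} By independence of the copies, $\delta_t=\E\hat\delta_t$ satisfies
\[
\delta_{t+1}=\delta_t-\hat J^{-1}\E[X\psi(\delta_t,\dots,\delta_t)] .
\]
Let $\|\delta\|\le2r$. By \eqref{eq:Hj} and \eqref{eq:mom}, $\psi(\delta,\dots,\delta)$ differs from $H^{(1)}(X'(\delta-\delta_*)-u)-\alpha$ by at most $\ell^{-M}$ in $L^2$, which is negligible. Hence \eqref{eq:H1} gives
\[
\big\|\E[X\psi(\delta,\dots,\delta)]-J(\delta-\delta_*)\big\|\le C(\|\delta-\delta_*\|^{1+2\nu}+b^{1+s}).
\]
By induction, $\|\delta_t-\delta_*\|\le r$ and
\[
\|\delta_{t+1}-\delta_*\|\le C\ell h^\nu\|\delta_t-\delta_*\|+Cb^{1+s}.
\]
As $L\nu>s$, we obtain $\|\delta_t-\delta_*\|\le Cb^{1+s}$ for $t=L$ and $t=L+1$.

\textit{Step 3: the covariances.} We show by induction on $t\le L+1$ that $\operatorname{Cov}(\hat\delta_t)\preceq(C/m)I$. This implies $\E\|\hat\delta_t\|^2\le4r^2+Ck/m\le Cr^2$.

Assume the claim for $t$. Fix a unit vector $v$ and put $v_0=\hat J^{-1}v$. Write $\psi=\sum_{j=0}^M\psi_j$, where $\psi_j$ is the term with $j$ factors, evaluated at the copies. By \eqref{eq:Hj}, \eqref{eq:mom} and independence,
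\begin{equation}\label{eq:psij}
\|v_0'X\psi_j\|_{L^2}\le C\ell^{-j}.
\end{equation}
So the expected variance of $v'\hat\delta_{t+1}$ given the copies is at most $C/m$.

The conditional mean is $v'\hat\delta_{t,1}-\sum_jT_j$, where $T_j$ is a $j$-linear form in the copies. By \eqref{eq:F}, $P(|\tilde u|\le b|X)$ has $L^2$ norm at most $Cb$. Therefore $T_j$ has norm at most $Cb(Cj^{3/2}/b)^j$ for $j\ge1$. For $j\ge2$, the Efron--Stein inequality bounds the standard deviation of $T_j$ by
\[
C\sqrt{j/m}\;j^{3/2}(Cj^{3/2}r/b)^{j-1}\le Cm^{-1/2}j^2\ell^{1-j}.
\]
The linear part of the conditional mean is $v'(I-\hat J^{-1}\E[XX'H^{(2)}(-\tilde u)])\hat\delta_{t,1}$. By \eqref{eq:H2}, the matrix in parentheses has norm $\tO(h^\nu)$. Altogether, the conditional mean has standard deviation at most
\begin{equation}\label{eq:sd}
Cm^{-1/2}/\ell=o(n^{-1/2}).
\end{equation}
This completes the induction.

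\textit{Step 4: the quantile coefficients.} Take $v=a$ and $t=L$. By Step 2 and \eqref{eq:sd}, the mean of $a'\hat\delta_{L+1}$ given the copies is $a'\delta_*+O(b^{1+s})+o_P(n^{-1/2})$. The rest of $a'\hat\delta_{L+1}$ is the centered mean of $-v_0'X\psi$ over the main sample.

We have $H^{(1)}(-\tilde u)=\ind_{\{u\le0\}}$ unless $|u|\le b+|X'\delta_*|$, an event of probability $O(b)$. Together with \eqref{eq:psij} and $\|\hat J-J\|\to0$, this gives $\|v_0'X\psi+a'\phi^q\|_{L^2}\to0$. The first expansion follows from Chebyshev's inequality.

\textit{Step 5: the ES coefficients.} We also condition on the covariates of the main sample. With probability tending to one, $\|\hat\Sigma\|+\PP_N[\hat w^2]\le C$, and each $X_i$ satisfies
\[
\|X_i\|\le\sqrt k\log n,\qquad |X_i'v|\le\|v\|\log n\quad\text{for }v\in\{\delta_*,\delta_L,\delta_L-\delta_*\}.
\]
By Step 3, each $X_i'\hat\delta_{L,l}$ then has $L^2$ norm at most $Cr\log n$.

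We apply \eqref{eq:LS} with $D=\mathcal Z(\hat\delta_{L,1},\dots,\hat\delta_{L,M})-Z_0$. Let $d_i$ be the mean of $D_i$ given the copies. By \eqref{eq:Hj} and $|H(t)-t_+|\le Cb$, we have $\|D_i\|_{L^2}\le Cb$. Hence $\PP_N[\hat w(D-d)]=O_P(b/\sqrt n)$.

Next, $d_i=\sum_jc_{ij}\prod_{l\le j}X_i'\hat\delta_{L,l}$ with constant coefficients $c_{ij}$. By \eqref{eq:H1}, \eqref{eq:Hj} and \eqref{eq:F}, $|c_{ij}|\le Cb(Cj/b)^{j-1}$ for $j\ge1$. In the $j$-th term, the cofactor $e_i$ of any one $X_i'\hat\delta_{L,l}$ thus has $L^2$ norm at most $Cb\ell^{1-j}$. Since
\[
\|\PP_N[\hat weX]\|^2\le\|\hat\Sigma\|\,\PP_N[\hat w^2e^2],
\]
Step 3 and the Efron--Stein inequality bound the standard deviation of $\PP_N[\hat wd]$ by
\[
\sum_{j\ge1}C\sqrt{j/m}\;b\ell^{1-j}=o(n^{-1/2}).
\]

Finally, put $t_i=X_i'(\delta_L-\delta_*)$. Up to a negligible Taylor remainder,
\[
\E d_i=t_i-\alpha^{-1}\E[H(t_i-u)-(-u)_+|X=X_i].
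\]
By \eqref{eq:H0} and Step 2, this is $O(b^{2+s}+b^{2+2s}\log^2n)=\tO(h^{2+s})$, uniformly in $i$. The second expansion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We condition on the first block. With probability tending to one, $\|\delta_*\|\le r$ and $\|\tilde\Sigma^{-1}-\Sigma^{-1}\|\le r$, and we assume this. Define
\begin{gather*}
R(\delta)=\E[B(\delta)],\qquad S(\delta)=\E[wB(\delta)],\\
\mu=\E[X\eta],\qquad\mu_w=\E[wX\eta],\qquad V(\delta)=\mu_w'\delta-S(\delta).
\end{gather*}
By \eqref{eq:F}, $\|\mu\|+\|\mu_w\|\le Cr$. A direct calculation gives
\[
\E[B(\delta)-X'\delta\,\eta\,|X]=\mathcal E(X'(\delta-\delta_*)|X)-\mathcal E(-X'\delta_*|X).
\]
Hence $\delta_*$ minimizes $R(\delta)-\mu'\delta$, and
\begin{equation}\label{eq:V}
V(\delta_*)=\E[w\,\mathcal E(-X'\delta_*|X)],\qquad|V(\delta)-V(\delta_*)|\le C\|\delta-\delta_*\|^2 .
\end{equation}

\textit{Step 1: the bias of $\check\theta^e$.} We apply \eqref{eq:LS} with $D=Z(\tilde\theta)-Z_0$. Here $|D|\le C|X'\delta_*|$, and $d=\E[D|X]=-\mathcal E(-X'\delta_*|X)/\alpha$. As $\max_i|X_i'\delta_*|=O_P(r\log n)$, we have $\PP_N[\hat w(D-d)]=o_P(n^{-1/2})$. Next, $\|\PP_N[Xd]\|=O_P(r^2)$, so replacing $\hat w$ by $w$ in $\PP_N[\hat wd]$ costs $O_P(r^3)$. Also, $\PP_N[wd]=\E[wd]+O_P(r^2/\sqrt n)$. Therefore
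\[
a'(\check\theta^e-\theta_0^e)=\PP_n[a'\phi^e]-V(\delta_*)/\alpha+o_P(n^{-1/2})+O_P(r^3).
\]
If $k\le n^{2/5}$, then $|V(\delta_*)|\le Cr^2=o(n^{-1/2})$ and the proof is complete.

Now let $k>n^{2/5}$. By distinguishing $k\le n^{5/9}$ from $k>n^{5/9}$, we see that $b^2=k^{4/5}/n\le h^{5/2}+n^{-5/9}$. It thus suffices to prove
\begin{equation}\label{eq:goal}
\hat V-V(\delta_*)=\tO_P(h^{5/2}+b^2)+o_P(n^{-1/2}).
\end{equation}

\textit{Step 2: the fit.} Put $\rho=r\log n$. We have $0\le B(\delta)\le|X'\delta|\ind_{\{|\tilde u|\le|X'\delta|\}}$. For $\delta\in\mathbb B$ and integers $q\ge2$, \eqref{eq:F} and \ref{A1} then give
\[
\E|B(\delta)|^q+\E|wB(\delta)|^q\le q!\,C^q\rho^{q+1}.
\]
We apply Bernstein's inequality at the at most $n^{Ck}$ points of an $n^{-3}$-net of $\mathbb B$, and use that $B$ is $\|X\|$-Lipschitz in $\delta$. Uniformly on $\mathbb B$, this shows that $\PP_I[B(\delta)]$ and $\PP_I[wB(\delta)]$ deviate from $R(\delta)$ and $S(\delta)$ by
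\[
O_P\Big(\sqrt{\rho^3k\log n/m}+\rho k\log n/m+\sqrt k\,n^{-3}\Big)=\tO_P(h^{5/2}).
\]

Consider the surrogate given by the true law of $X$ and by $g(v,x)=f(v-x'\delta_*|x)$ for $|v-x'\delta_*|\le1/\kappa$, with $g=1$ elsewhere. For this surrogate, $\Phi_X(X'\delta)=\E[B(\delta)|X]$ unless $|X'\delta|+|X'\delta_*|>1/\kappa$. That event has negligible probability, uniformly on $\mathbb B$. So the minimum of \eqref{eq:fit} is $\tO_P(h^{5/2})$. By \eqref{eq:Psi},
\[
\epsilon_n:=\sup_{\mathbb B}\big(|\tilde R-R|+|\tilde S-S|\big)=\tO_P(h^{5/2}+b^2).
\]

\textit{Step 3: the noiseless iteration.} On $\R^k$, we have $\kappa^{-2}I\preceq\nabla^2\tilde R\preceq\tau^{-1}I$, and $\|\nabla\tilde R(0)\|\le Cb$. Hence the minimizer $\bar\delta$ of $\tilde R(\delta)-\mu'\delta$ satisfies
\begin{equation}\label{eq:GD}
\|\bar\delta\|\le Cr,\qquad\|\delta_t(\mu)-\bar\delta\|\le Cr(1-\tau\kappa^{-2})^t .
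\end{equation}
Since $\delta_*$ minimizes $R(\delta)-\mu'\delta$, strong convexity of $\tilde R$ gives $\|\bar\delta-\delta_*\|^2\le C\epsilon_n$. The distance $\|\delta_L(\mu)-\bar\delta\|$ is negligible. With $\tilde V(\delta)=\mu_w'\delta-\tilde S(\delta)$, we obtain from \eqref{eq:V} that
\[
\tilde V(\delta_L(\mu))-V(\delta_*)=\tO_P(h^{5/2}+b^2).
\]

\textit{Step 4: the noise.} We also condition on the second block. Group the observations of $I_1,\dots,I_4$ into quadruples. Then $\hat\mu-\mu-G/\sqrt m$ is the mean of $m$ independent centered sub-Gaussian vectors. Their third moments vanish, because $3^3+4^3+5^3=6^3$.

By Lemma \ref{lem:clt}, we may assume, outside an event of probability $O(k/m)$, that $\hat z=\mu+\zeta$. Here the real and imaginary parts of $\zeta$ are independent $\mathcal N(0,\Gamma/m)$ vectors with $\|\Gamma\|\le C$. Lemma \ref{lem:core} now gives
\[
|\tilde V(\delta_L(\hat z))-\tilde V(\delta_L(\mu))|\le b^2,\qquad\|\delta_L(\hat z)\|=\tO(h),
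\]
with probability tending to one. Finally, $\hat\mu_w$ is independent of $\hat z$, unbiased for $\mu_w$, and has covariance at most $(C/m)I$. So $(\hat\mu_w-\mu_w)'\operatorname{Re}\delta_L(\hat z)=\tO_P(h/\sqrt n)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The class $\mathcal P_s$ is invariant under rotations of $X$, so we let $a$ be the first unit vector. Take $X=(1,W')'$ with $W\sim\mathcal N(0,I_{k-1})$, and $Y=W'\beta+\varepsilon$ with $\varepsilon$ independent of $W$. Then $a'\theta_0^q$ and $a'\theta_0^e$ are the quantile and the ES of $\varepsilon$.

\textit{Step 1: two error densities.} Let $f_0=\varphi$ be the standard normal density, with $\alpha$-quantile $q_0$. Put $\omega=h/\log n$ and $A=\omega^{\bar s}/\log n$, and define
\[
\Xi(y)=-A\omega^2\exp\Big(-\frac{(y-q_0)^2}{2h^2}\Big)\cos\Big(\frac{y-q_0}{\omega}+\frac\pi4\Big),\qquad\Delta=\Xi^{(2)},\qquad f_1=f_0+\Delta .
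\]
For each fixed $j$,
\begin{equation}\label{eq:Delta}
|\Delta^{(j)}(y)|\le C_jA\omega^{-j}\exp\big(-(y-q_0)^2/(4h^2)\big).
\end{equation}
Hence $|\Delta|\le\varphi/2$, the function $f_1$ is a density, and the H\"older norm of order $s$ of $\Delta$ tends to zero.

Let $q_j$ and $e_j$ be the quantile and the ES of $f_j$. The two distribution functions differ at $q_0$ by $\Xi^{(1)}(q_0)=A\omega/\sqrt2$, so $|q_1-q_0|\asymp A\omega$. The two values of $\E(q_0-\varepsilon)_+$ differ by $\Xi(q_0)=-A\omega^2/\sqrt2$. Since $e_j=\max_q\{q-\alpha^{-1}\E_{f_j}(q-\varepsilon)_+\}$, we get $e_1-e_0\ge A\omega^2/(\sqrt2\alpha)$.

Both models belong to $\mathcal P_s$ for every $\beta$. Draw $\beta$ uniformly from the ball of radius $h$. Let $Q_j$ be the resulting law of the data when the first $j$ errors have density $f_1$ and the others have density $f_0$. By Le Cam's two-hypothesis argument, it suffices to show that $\TV(Q_0,Q_n)\to0$. We show that $\TV(Q_{j-1},Q_j)$ is negligible, uniformly in $j$.

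\textit{Step 2: the posterior is spread out.} Let $\mathcal D$ be the data without observation $j$. Its law is the same under $Q_{j-1}$ and $Q_j$. Let $\pi_{\mathcal D}$ be the posterior of $\beta$, and draw $\tilde\beta$ from $\pi_{\mathcal D}$ independently of $\beta$ given $\mathcal D$. We claim that, for a small constant $c_0$,
\begin{equation}\label{eq:spread}
P(\|\beta-\tilde\beta\|\le c_0h)\le e^{-k}.
\end{equation}
By \eqref{eq:Delta} and $\bar s\ge1/2$, we have $\int\Delta^{(1)}(y)^2e^{y^2}dy\le CA^2\omega^{-2}h\le C$. For $p\in\{f_0,f_1\}$, it follows that $\int p^{(1)}(y)^2/\varphi(y+v)\,dy\le Ce^{2v^2}$. As $p\ge\varphi/2$, the Cauchy--Schwarz inequality gives
\[
\int\frac{(p(y-t)-p(y))^2}{p(y)}\,dy\le Ct^2e^{2t^2}.
\]
Taking $t=W'\beta$, we see that one observation with slope $\beta$ has $\chi^2$-divergence at most $Ch^2$ from one with slope zero.

Let $P^*$ be the law under which $\mathcal D$ is generated with slope zero, $\beta$ is drawn independently from the prior, and $\tilde\beta$ is drawn from the same kernel $\pi_{\mathcal D}$. Then $dP/dP^*$ has second moment at most $(1+Ch^2)^n\le e^{Ck}$ under $P^*$. Comparing volumes gives $P^*(\|\beta-\tilde\beta\|\le c_0h)\le c_0^{k-1}$. The Cauchy--Schwarz inequality proves \eqref{eq:spread}.

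\textit{Step 3: replacing one error.} Let $W$ be the covariate of observation $j$, which is independent of $(\beta,\mathcal D)$. Then
\[
2\TV(Q_{j-1},Q_j)=\E\int|U(y)|\,dy,\qquad U(y)=\int\Delta(y-W'\beta)\,\pi_{\mathcal D}(d\beta).
\]
The range $|y|>n$ contributes a negligible amount, because $|\Delta|\le\varphi$. The rest is at most $(2n\,\E\int U^2)^{1/2}$. Plancherel's formula and integration over the Gaussian vector $W$ give
\[
\E\int U^2=\frac1{2\pi}\int|\hat\Delta(t)|^2\;\E\exp\big(-t^2\|\beta-\tilde\beta\|^2/2\big)\,dt .
\]
The transform $\hat\Xi$ is a sum of two Gaussians of width $1/h$, centered at $\pm1/\omega$. So $|\hat\Delta(t)|\le C\exp(-(\log n)^2/8)$ for $|t|\le1/(2\omega)$. For $|t|>1/(2\omega)$, \eqref{eq:spread} bounds the expectation by $\exp(-c_0^2(\log n)^2/8)+e^{-k}$. Since $\int\Delta^2\le C$ and $1/\omega\le n$, the whole integral is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower2}]
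Again let $a$ be the first unit vector and $X=(1,W')'$. Put $d=k-1$, $\omega=k^{1/4}n^{-1/2}/\log n$ and $A=\omega^s/\log n$. Let $W$ be uniform on $\{\pm1\}^d$, and let $\beta$ be uniform on $\{\pm\omega/\sqrt d\}^d$. Then $S=W'\beta$ satisfies $|S|\le n^{-1/8}$, and
\[
m_0:=\E\cos(S/\omega)=\cos^d(d^{-1/2})\le e^{-1/2}.
\]
Let $p$ be the density on $[-1,1]$ that is constant on $[-1,-1/2)$ and on $(1/2,1]$ and has distribution function
\[
F_0(t)=\alpha+\alpha(1-\alpha)t+A\omega\big(\cos(t/\omega)-m_0\big),\qquad|t|\le1/2 .
\]
Under the null hypothesis, $Y$ has density $p$ and is independent of $W$. Since $F_0(0)-\alpha\ge cA\omega$, we then have $a'\theta_0^q\le-cA\omega$.

Fix bounded functions $\chi_1,\chi_2$ that are supported in $\{1/2\le|y|\le1\}$ and have integral zero. We choose them so that $(\int_{y<0}\chi_j,\int_{y<0}y\chi_j)$ equals $(1,0)$ for $j=1$ and $(0,1)$ for $j=2$. Under the alternative, $Y$ has conditional density
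\[
p-\lambda_1\chi_1-\lambda_2\chi_2,\qquad\lambda_1=F_0(S)-\alpha,\qquad\lambda_2=\int_0^Syp(y)\,dy .
\]
Its conditional quantile is $S$, and its conditional ES is constant. Thus $a'\theta_0^q=0$, and all these laws belong to $\mathcal P_s$.

Let $\tilde\beta$ be an independent copy of $\beta$, with corresponding $\tilde S$ and $\tilde\lambda_1$, and put $\varrho=\beta'\tilde\beta/\omega^2$. Expectations over $W$ satisfy
\[
\E_W[\cos(S/\omega)\cos(\tilde S/\omega)]=\frac12\sum_\pm\cos(2d^{-1/2})^{d(1\pm\varrho)/2}=m_0^2+O(|\varrho|+1/d).
\]
By the symmetry of $W$, it follows that $|\E_W[\lambda_1\tilde\lambda_1]|\le C\omega^2(|\varrho|+1/d)$. Also, $\|\lambda_j\|_{L^2}\le C\omega^j$. So the $\chi^2$-divergence of the mixture from the null satisfies
\[
1+\chi^2\le\E\exp\big(Cn\omega^2(|\varrho|+1/d)+Cn\omega^3\big).
\]
The right side tends to one, because $n\omega^2=o(\sqrt d)$, $n\omega^3\to0$, and $\sqrt d\,\varrho$ is sub-Gaussian. The two hypotheses are therefore asymptotically indistinguishable.
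\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the ES, we use Theorem \ref{thm:smooth} if $s\ge1/2$, and Theorem \ref{thm:rough} with $\mathcal P_s\subset\mathcal P_0$ otherwise. The lower bound of order $n^{-1/2}$ follows by shifting the intercept in a Gaussian model. It dominates $h^{2+\bar s}$ for $k<n^{1/3}$. Together with Theorem \ref{thm:lower}, this proves (a).

The conditional covariance matrix of $(\ind_{\{u\le0\}},u\ind_{\{u\le0\}})$ has bounded entries. Its determinant is $\alpha^2(1-\alpha)\operatorname{Var}(u|u\le0,X)$, which is at least $c$ by \ref{A2}. So the covariance matrix of $(a'\phi^q,a'\phi^e)$ is uniformly nonsingular, and Lyapunov's theorem applies to the linear terms. The remainders are $o_P(n^{-1/2})$ in the stated ranges of $\gamma$. The impossibility statements follow from Theorems \ref{thm:lower} and \ref{thm:lower2}.
\end{proof}

\section{Technical Results}\label{app:tech}

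\begin{lemma}\label{lem:pilot}
If $k/m\to0$, the quantile regression estimator on $m$ observations satisfies $\|\tilde\theta-\theta_0^q\|=O_P(\sqrt{k/m})$.
\end{lemma}

\begin{proof}
The excess check loss at $\theta_0^q+\delta$ is $\E[\mathcal E(X'\delta|X)]$. By \ref{A1} and \ref{A2}, it is at least $c\rho^2$ when $\|\delta\|=\rho\le c$. The check loss is Lipschitz. By symmetrization and contraction, the centered empirical excess loss on $\{\|\delta\|\le\rho\}$ has expected supremum at most $C\rho\sqrt{k/m}$. Convexity and Markov's inequality give $P(\|\tilde\theta-\theta_0^q\|>\rho)\le C\sqrt{k/m}/\rho$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_m\in\R^k$ be independent copies of a centered vector $\xi$ with $\E[\xi^{\otimes3}]=0$ and $\|\xi'v\|_{L^q}\le C\sqrt q\|v\|$ for all $v$ and $q\ge2$. Let $G\sim\mathcal N(0,I)$ be independent of them, and let $k/m\to0$. Then the total variation distance between $G+m^{-1/2}\sum_i\xi_i$ and $\mathcal N(0,I+\operatorname{Cov}\xi)$ is $O(k/m)$.
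\end{lemma}

\begin{proof}
We replace the $\xi_i$ one at a time by copies of $\xi^\circ\sim\mathcal N(0,\operatorname{Cov}\xi)$. Each step costs at most the distance between the densities $p$ of $G+\xi/\sqrt m$ and $p^\circ$ of $G+\xi^\circ/\sqrt m$. The standard normal density $\varphi$ on $\R^k$ satisfies $\int\varphi(x-v)\varphi(x-\tilde v)/\varphi(x)\,dx=e^{v'\tilde v}$. Therefore
\[
\Big(\int|p-p^\circ|\Big)^2\le\int\frac{(p-p^\circ)^2}{\varphi}=\sum_{l\ge4}\frac{\|\E[\xi^{\otimes l}]-\E[(\xi^\circ)^{\otimes l}]\|_F^2}{l!\,m^l}.
\]
By \eqref{eq:mom}, $\|\E[\xi^{\otimes l}]\|_F^2=\E(\xi'\tilde\xi)^l\le(Cl\sqrt k)^l$ for an independent copy $\tilde\xi$, and likewise for $\xi^\circ$. So the series is $O(k^2/m^4)$, and each step costs $O(k/m^2)$.
\end{proof}

\begin{lemma}\label{lem:core}
In the setting of Section \ref{sec:rough}, let $k>n^{2/5}$. Fix a surrogate $(Q,g)$, a linear function $w$ whose coefficient vector has norm at most $C$, and real vectors $\mu,\mu_w$ of norm at most $Cr$. Put $\tilde V(\delta)=\mu_w'\delta-\tilde S(\delta)$. Let $\zeta$ have independent $\mathcal N(0,\Gamma/m)$ real and imaginary parts, with $\|\Gamma\|\le C$. Then, with probability tending to one,
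\[
\|\delta_L(\mu+\zeta)\|=\tO(h)\qquad\text{and}\qquad\big|\tilde V(\delta_L(\mu+\zeta))-\tilde V(\delta_L(\mu))\big|\le b^2 .
\]
\end{lemma}

\begin{proof}
Put $\bar\delta_t=\delta_t(\mu)$, a real vector of norm at most $Cr$ by \eqref{eq:GD}. We have
\[
\nabla\tilde R(\bar\delta_t+v)-\nabla\tilde R(\bar\delta_t)=\sum_{l\ge1}T_{t,l}v^{\otimes l},\qquad T_{t,l}=\frac1{l!}\E_Q\big[\Psi_X^{(l+1)}(X'\bar\delta_t)\,X(X^{\otimes l})'\big].
\]
The entire function $N_t(z)=\delta_t(\mu+z)-\bar\delta_t$ therefore has the expansion $\sum_{j\ge1}A_{t,j}z^{\otimes j}$. The real $k\times k^j$ matrices $A_{t,j}$ are given by $A_{0,j}=0$ and
\begin{equation}\label{eq:Arec}
A_{t+1,j}=(I-\tau T_{t,1})A_{t,j}+\tau\ind_{\{j=1\}}I-\tau\sum_{l\ge2}\ \sum_{j_1+\dots+j_l=j}T_{t,l}(A_{t,j_1}\otimes\dots\otimes A_{t,j_l}).
\end{equation}
Similarly, $\tilde V(\bar\delta_L+N_L(z))-\tilde V(\bar\delta_L)=\sum_{j\ge1}V_jz^{\otimes j}$ with real row vectors $V_j$.

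\textit{Step 1: the coefficients.} Let $\sn{A}=\|AA'\|_F^{1/2}$ be the Schatten norm of order four. We claim that, for a constant $C_0\ge1$ and all real matrices $A_i$ with $k$ rows,
\begin{equation}\label{eq:S4}
\sn{T_{t,l}(A_1\otimes\dots\otimes A_l)}\le b\prod_{i=1}^l\big(C_0\sn{A_i}/b\big).
\end{equation}
The matrix on the left is a composition of three operators:
\begin{itemize}
\item the map $\mathcal W$ into $L^2(Q)$ that sends a tensor $y$ to $x\mapsto(A_1'x\otimes\dots\otimes A_l'x)'y$;
\item multiplication by a function that is bounded by $\kappa b^{1-l}/l!$, by \eqref{eq:Psi};
\item the map $\xi\mapsto\E_Q[X\xi]$, which has norm at most $C$.
\end{itemize}
The operator $\mathcal W\mathcal W^*$ has kernel $\prod_ix'A_iA_i'\tilde x$. By H\"older's inequality and \eqref{eq:mom},
\[
\sn{\mathcal W}^4=\E_{Q\otimes Q}\prod_{i=1}^l(X'A_iA_i'\tilde X)^2\le\prod_{i=1}^l\big(Cl\sn{A_i}^2\big)^2 .
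\]
As $l^{l/2}/l!\le e^l$, this proves \eqref{eq:S4}. The same argument applies to the Taylor coefficients of $\tilde S$ of order $l\ge2$, with the leading factor $b^2$ in place of $b$.

Let $\rho=c_1bk^{-1/4}$ and $a_t=\sum_j\sn{A_{t,j}}\rho^j$. Since $\sn{I}=k^{1/4}$, \eqref{eq:Arec} and \eqref{eq:S4} give
\[
a_{t+1}\le(1-\tau\kappa^{-2})a_t+\tau c_1b+\tau b\sum_{l\ge2}(C_0a_t/b)^l .
\]
For a small constant $c_1$, induction gives $a_t\le2\kappa^2c_1b\le b/(2C_0)$ for all $t$. Moreover, $\|\nabla\tilde V(\bar\delta_L)\|\le Cr$ and $b\le r$. A matrix with $k$ rows satisfies $\|A\|_F\le k^{1/4}\sn{A}$, and the two norms agree for row vectors. We conclude that
\begin{equation}\label{eq:coef}
\|A_{t,j}\|_F\le k^{1/4}b\rho^{-j},\qquad\|V_j\|\le Crb\rho^{-j}.
\end{equation}

\textit{Step 2: terms of low degree.} We have $\E[\zeta\zeta']=0$ and $\sigma^2:=\|\E[\zeta\bar\zeta']\|\le C/m$. In Wick's formula, only the $j!$ pairings of $\zeta$ with $\bar\zeta$ remain. Hence $\E\|A\zeta^{\otimes j}\|^2\le j!\,\sigma^{2j}\|A\|_F^2$.

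Put $\vartheta=\sigma/\rho=\tO(k^{-3/20})$ and $D=\lfloor k^{1/4}\rfloor$. Then $\sqrt D\,\vartheta\to0$, so $\sum_{j\le D}(4\sqrt j\,\vartheta)^j\le C\vartheta$. By \eqref{eq:coef},
\begin{gather*}
\E\sum_{j\le D}4^j\|A_{t,j}\zeta^{\otimes j}\|\le Ck^{1/4}b\vartheta\le Cr,\\
\E\sum_{j\le D}|V_j\zeta^{\otimes j}|\le Crb\vartheta=\tO(h^2k^{-1/4})=o(b^2).
\end{gather*}
Let $\bar r=r\log^3n$. By Markov's inequality, with probability tending to one,
\begin{equation}\label{eq:head}
\max_{t\le L}\sum_{j\le D}4^j\|A_{t,j}\zeta^{\otimes j}\|\le\bar r/2,\qquad\sum_{j\le D}|V_j\zeta^{\otimes j}|\le b^2/2 .
\end{equation}
We fix such a $\zeta$. As $A_{1,1}=\tau I$, it satisfies $4\tau\|\zeta\|\le\bar r$.

\textit{Step 3: terms of high degree.} Let $\lambda_t=2^{2-t/L}$. We show by induction on $t\le L$ that
\begin{equation}\label{eq:ind}
\|N_t(\lambda\zeta)\|\le\bar r\qquad\text{for all }\lambda\in\mathbb C\text{ with }|\lambda|\le\lambda_t .
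\end{equation}
This is trivial for $t=0$. For complex $v$ with $\|v\|\le\bar r$, \eqref{eq:mom} and \eqref{eq:Psi} give
\[
\sum_{l\ge1}\|T_{t,l}v^{\otimes l}\|\le Cb\sum_{l\ge1}\frac{(C\sqrt l\,\bar r/b)^l}{l!}\le C\exp(C\bar r^2/b^2).
\]
Note that $\bar r^2/b^2=k^{1/5}\log^8n$. So if \eqref{eq:ind} holds at $t$, then
\[
\|N_{t+1}(\lambda\zeta)\|\le E_n:=\exp(Ck^{1/5}\log^8n)\qquad\text{for }|\lambda|\le\lambda_t .
\]
Cauchy's estimate gives $\|A_{t+1,j}\zeta^{\otimes j}\|\le E_n\lambda_t^{-j}$. For $|\lambda|\le\lambda_{t+1}$, the terms of degree $j>D$ therefore sum to at most
\[
E_n\sum_{j>D}2^{-j/L}\le2LE_n2^{-D/L}.
\]
This is negligible, because $D/L\asymp k^{1/4}/\log^2n$ and $k>n^{2/5}$. Together with \eqref{eq:head}, it proves \eqref{eq:ind} at $t+1$.

Taking $t=L$ and $\lambda=1$ gives the first assertion. By \eqref{eq:ind} and the same growth estimate, $\lambda\mapsto\tilde V(\bar\delta_L+N_L(\lambda\zeta))$ is bounded by $E_n$ on $|\lambda|\le2$, after enlarging $C$. Hence $\sum_{j>D}|V_j\zeta^{\otimes j}|\le E_n2^{-D}$ is negligible. With \eqref{eq:head}, this gives the second assertion.
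\end{proof}

\end{appendices}

\end{document}
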